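# Hard split link diagrams and the centre of the torus knot group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lunel, de Mesmay and Spreer constructed diagrams of split links with $2n^2+2$ crossings that cannot be split by Reidemeister moves without reaching $2n^2+\frac23n$ crossings. We give a short proof of a stronger bound, working directly with the Wirtinger presentation. One further lemma of linear algebra gives the optimal bound, $2n^2+2n$.

## 1. Introduction

A link diagram is *split* if some circle in the plane misses it and has components of the link on both sides.

For $n\ge2$, let $D_n$ be the diagram called $\mathcal D(n,n+1)$ in [7]. It is built as follows.

- Draw two torus knots $K_1,K_2$ of type $(n,n+1)$ side by side, each as a closed $n$-braid with $n^2-1$ crossings.
- Pull a finger out of an outermost strand of $K_2$ and clasp it with an outermost strand of $K_1$. This adds two crossings and makes the linking number $\pm1$.
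- Add a simple closed curve $U$ that surrounds $K_1$ and the clasp, and passes over both sides of the finger.

This is a diagram of a split link, with $2n^2+2$ crossings. All self-crossings of $K_1$ lie inside $U$, and all self-crossings of $K_2$ lie outside. Nothing below depends on the handedness of the knots or the clasp, or on whether $U$ passes over or under the finger.

### Previous results

The main theorem of Lunel, de Mesmay and Spreer [7] says that every sequence of Reidemeister moves from $D_n$ to a split diagram passes through a diagram with at least $2n^2+\frac23n$ crossings. In the other direction, Dynnikov [4] showed that $O(c^2)$ extra crossings suffice to split any $c$-crossing diagram of a split link.

The proof in [7] has three stages. It first adapts the homotopy-to-isotopy argument of Chambers and Liokumovich [2] to remove the self-crossings that $U$ may acquire. It then lifts the resulting curves to a sweep-out of $S^3$ by spheres. Finally, it follows the bubble tangles of Lunel and de Mesmay [6] through this non-monotone sweep-out.

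I know of no other proof and no better bound for these diagrams. The recent preprint [12] concerns related hardness questions; I have not been able to consult its text.

### What is new

**Theorem A.** *For every $n\ge2$, every sequence of Reidemeister moves from $D_n$ to a split diagram passes through a diagram with at least $2n^2+n$ crossings. In particular, there are diagrams of split links that need arbitrarily many extra crossings to be split.*

Theorem A contains the main theorem of [7]. Its proof, in Section 2, is the main contribution of this paper. The chessboard colouring defined by $U$ writes the group of each $K_i$ as an amalgamated product, and the centre of that group forces one colour to generate everything. Self-crossings of $U$ need no special treatment, and none of the three stages above is used.

Section 3 is not needed for Theorem A. It finds the exact answer.

**Theorem B.** *Theorem A holds with $2n^2+2n$ in place of $2n^2+n$, and this is optimal. Thus splitting $D_n$ requires exactly $2n-2$ extra crossings.*

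### Credit for ideas

We keep the final step of [7]: each $K_i$ chooses a side of $U$, and the two choices differ at the start but agree at the end. Izmestiev [5] showed that when a plane meets a torus link in few points, one side carries the whole link group. His proof intersects the plane with the torus. The representation in Lemma 1 is of the kind Cornwell [3, §5.1] used to compute the meridional rank of torus knots. The second half of the proof of Lemma 2 is the classical computation of the centre of an amalgam [8, §4.2]. The rank count in Lemma 4 is a special case of an inequality of Scott [10]. We prove everything we need from these sources.

### Results used without proof

Besides the Wirtinger presentation [1, Ch. 3], we use three standard facts. A *meridian* is any conjugate of a Wirtinger generator or of its inverse. In a knot group, any two meridians are conjugate up to inversion.

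**(F1)** [1, Ch. 3] The group of the $(p,q)$ torus knot is $\langle a,b\mid a^p=b^q\rangle$, and $a^rb^{-s}$ is a meridian when $rq-sp=1$. For $(p,q)=(n,n+1)$, the element $ab^{-1}$ is therefore a meridian.

**(F2)** (Normal form theorem; [8, §4.2], [11, §I.1.2].) In an amalgamated product $B*_HW$, every element outside $H$ is a product of $\ell\ge1$ terms taken alternately from $B\setminus H$ and $W\setminus H$. The length $\ell$ of such a product is determined by the element.

**(F3)** (Murasugi [9, Prop. 7.5].) For coprime $2\le p<q$, every diagram of the $(p,q)$ torus knot has at least $q(p-1)$ crossings.

As in [7], (F3) serves only to turn a count of crossings on $U$ into a count of all crossings.

## 2. Proof of Theorem A

Let $K$ be an oriented $(n,n+1)$ torus knot, and let $G=\pi_1(\mathbb R^3\setminus K)$, with base point high above the projection plane.

**Lemma 1.** *A subgroup generated by fewer than $n$ meridians does not contain the centre of $G$.*

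*Proof.* In the presentation (F1), the element $z=a^n=b^{n+1}$ is central. Let $X$ and $Y$ be the $n\times n$ companion matrices of the monic polynomials
$$t^n-2^{n+1}\qquad\text{and}\qquad \frac{t^{n+1}-2^{n+1}}{t-2}.$$
By the Cayley–Hamilton theorem, $X^n=Y^{n+1}=2^{n+1}I$. Hence $a\mapsto X$, $b\mapsto Y$ defines a representation $\rho:G\to GL_n(\mathbb C)$ with $\rho(z)=2^{n+1}I$.

Two companion matrices differ only in their last column, so
$$\rho(ab^{-1})-I=(X-Y)Y^{-1}$$
has rank at most one. Thus $ab^{-1}$, and with it every meridian, fixes some hyperplane of $\mathbb C^n$ pointwise. Fewer than $n$ meridians therefore fix a common nonzero vector. But $z$ fixes no nonzero vector. ∎

Now consider any diagram of $K$ together with one more component $U$, which may cross itself. Colour the complement of the projection of $U$ like a chessboard: a point is *black* if $U$ winds around it an odd number of times, and *white* otherwise.

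Cut the projection of $K$ into *edges* at its self-crossings and at its crossings with $U$. Each edge $e$ is black or white. It lies on one arc of the diagram of $K$ alone, and we let $x_e\in G$ be the Wirtinger generator of that arc. Written with one generator for each edge, the Wirtinger presentation of $G$ has two kinds of relations.

1. At a self-crossing of $K$, the two over-edges have equal generators, and this element conjugates the generator of one under-edge to that of the other. All the edges involved have the same colour.
2. At a crossing of $K$ with $U$, a black edge $e$ meets a white edge $e'$, and $x_e=x_{e'}$. It does not matter which strand is on top, because $G$ is the group of $K$ alone.

Define three subgroups of $G$:
$$B=\langle x_e: e\text{ is black}\rangle,\qquad W=\langle x_e: e\text{ is white}\rangle,$$
$$H=\langle x_e: e\text{ has an end at a crossing with }U\rangle .$$
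By the relations of the second kind, $H\le B\cap W$, and $H$ is generated by one meridian for each crossing of $K$ with $U$.

Call the diagram *good* if $H$ does not contain the centre of $G$. By Lemma 1, the diagram is good whenever $U$ crosses $K$ fewer than $n$ times.

**Lemma 2.** *In a good diagram, exactly one of $B$ and $W$ equals $G$.*

*Proof.* We first show that $G=B*_HW$. The inclusions of $B$ and $W$ give a homomorphism $B*_HW\to G$. In the other direction, send each $x_e$ to its copy in the factor that has the colour of $e$. Relations of the first kind hold inside one factor, and relations of the second kind hold because $H$ is amalgamated. So this defines a homomorphism $G\to B*_HW$. The two homomorphisms are inverse to each other on generators, hence everywhere.

Suppose that $B\ne H$ and $W\ne H$. Take a central element $z\notin H$ and write it as an alternating product $g_1\cdots g_\ell$, as in (F2). Choose $g\notin H$ in the factor that does not contain $g_\ell$. Then
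$$g=zgz^{-1}=g_1\cdots g_\ell\; g\; g_\ell^{-1}\cdots g_1^{-1}$$
equates alternating products of lengths $1$ and $2\ell+1$. This contradicts (F2).

So one of $B,W$ equals $H$, which is a proper subgroup of $G$. The other then contains every $x_e$, and so equals $G$. ∎

In a good diagram, define the *colour of $K$* to be black if $B=G$ and white if $W=G$. Every Wirtinger arc ends at a self-crossing of $K$, so:

$(*)$ If all self-crossings of $K$ lie in regions of one colour, then that is the colour of $K$.

**Lemma 3.** *If two good diagrams differ by a Reidemeister move, then $K$ has the same colour in both.*

*Proof.* The move takes place in a disc $\Delta$ containing at most three strands. It is realised by an isotopy supported over the interior of $\Delta$, which identifies the knot groups before and after the move. On $\partial\Delta$ and outside $\Delta$, neither the colours nor the Wirtinger generators change.

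By Lemma 2, either one of the subgroups $B,W$ determines the colour of $K$. So it suffices to show that *at least one* of them is unchanged. This is clear if $\Delta$ contains no strand of $K$. Three cases remain.

*No strand of $U$.* Then $\Delta$ has a single colour, and the subgroup of the other colour is unchanged.

*One strand of $K$, and one or two strands of $U$.* Before and after the move, all edges along the strand of $K$ have the same generator. Choose an end of this strand on $\partial\Delta$. That end already contributes this generator to the subgroup of its own colour, so this subgroup is unchanged.

*Two strands of $K$ and one strand of $U$.* This is a third Reidemeister move, in which $U$ passes a self-crossing of $K$. Each strand of $K$ crosses $U$ once, so each has one black end on $\partial\Delta$. Let $x$ and $y$ be the generators at the black ends of the over-strand and the under-strand. Before and after the move, every generator occurring in $\Delta$ is $x$, $y$ or $x^{\pm1}yx^{\mp1}$, and so lies in $\langle x,y\rangle$. Hence $B$ is unchanged. ∎

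**Proof of Theorem A.** Suppose that a sequence of moves takes $D_n$ to a split diagram, and that all its diagrams have fewer than $2n^2+n$ crossings.

In each of these diagrams, $K_1$ and $K_2$ have at least $n^2-1$ self-crossings each, by (F3). They also cross each other at least twice, because they are linked. This accounts for $2n^2$ crossings, so $U$ crosses each $K_i$ fewer than $n$ times.

Fix $i$ and erase the other torus knot. We obtain a sequence of good diagrams of $K_i\cup U$, in which consecutive diagrams differ by a Reidemeister move or a planar isotopy. By Lemma 3, the colour of $K_i$ never changes.

In $D_n$, the knot $K_1$ is black and the knot $K_2$ is white, by $(*)$. In the final diagram, the projection of $K_1\cup K_2$ is connected, so the splitting circle separates it from $U$. It therefore lies in a single region of the chessboard colouring. By $(*)$, the knots $K_1$ and $K_2$ now have the same colour. This is a contradiction. ∎

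## 3. The exact value

To gain a factor of two, we use one relation among the generators of $H$.

**Lemma 4.** *A diagram of $K\cup U$ is good whenever $U$ crosses $K$ fewer than $2n$ times.*

*Proof.* Let $k<2n$ be the number of these crossings. Trace the projection of $U$ in a horizontal plane below $K$. This loop is null-homotopic in $\mathbb R^3\setminus K$. Reading off the arcs of $K$ that it passes under gives a relation $m_1\cdots m_k=1$, where the $m_i$ are meridians that generate $H$.

Let $\rho$ be the representation from Lemma 1. Write $M_i=\rho(m_i)=I+u_iv_i$, where $u_i$ is a column vector and $v_i$ is a row vector. Put $w_i=M_1\cdots M_{i-1}u_i$. Telescoping gives
$$0=M_1\cdots M_k-I=\sum_{i=1}^k M_1\cdots M_{i-1}(M_i-I)=\sum_{i=1}^k w_iv_i=PQ,$$
where $P$ is the $n\times k$ matrix with columns $w_i$, and $Q$ is the $k\times n$ matrix with rows $v_i$. Hence $\operatorname{rank}P+\operatorname{rank}Q\le k<2n$, and one of the two ranks is less than $n$.

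If $\operatorname{rank}Q<n$, there is a nonzero column $\xi$ with $v_i\xi=0$ for all $i$. Then $M_i\xi=\xi$ for all $i$.

If $\operatorname{rank}P<n$, there is a nonzero row $\eta$ with $\eta w_i=0$ for all $i$. Then $\eta M_i=\eta$ for all $i$, by induction: if this holds for all indices below $i$, then $\eta u_i=\eta w_i=0$.

In either case $\rho(H)$ fixes a nonzero column or row, so it does not contain $\rho(z)=2^{n+1}I$. Thus $z\notin H$. ∎

**Proof of Theorem B.** For the lower bound, suppose that all diagrams in a splitting sequence have fewer than $2n^2+2n$ crossings. Then $U$ always crosses each $K_i$ fewer than $2n$ times. By Lemma 4 all the diagrams of $K_i\cup U$ are good, and the proof of Theorem A gives the same contradiction.

For the upper bound, keep $K_1\cup K_2$ fixed, with its $2n^2$ crossings. Since $U$ lies above the rest of the link, every generic planar isotopy of the simple closed curve $U$ is realised by Reidemeister moves. We shrink $U$ in four steps and count its crossings.

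1. Take the short arc of $U$ between the two sides of the finger. Push it across the clasped strand of $K_1$, then across the two crossings of the clasp, and then off the tip of the finger. The count goes $2,4,4,4,2$. Now $U$ meets only the outermost strand of $K_1$.
2. Push the same arc radially inwards across the other $n-1$ strands of the closed braid $K_1$. The count rises to $2n$. Now $U$ bounds a rectangle containing the cut-open braid, whose $n$ strands enter through one side and leave through the opposite side.
3. Slide the first of these sides along the braid, passing its crossings one at a time. The count stays at $2n$.
4. The rectangle now contains $n$ parallel arcs. Pull $U$ off them one at a time.

The final diagram is split. Since $4\le2n$, no diagram in the sequence has more than $2n^2+2n$ crossings. ∎

**Remark 1 (diagrams on the sphere).** Both theorems also hold for Reidemeister moves on $S^2$. Fix a chessboard colouring for the first diagram. After each move, use the chessboard colouring that agrees with the previous one outside the disc of the move. The proofs are otherwise unchanged.

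**Remark 2 (other torus knots).** Let $2\le p<q$ be coprime, and build the diagram $\mathcal D(p,q)$ in the same way from two $(p,q)$ torus knots, drawn as closed $p$-braids with $q(p-1)$ crossings each. Splitting it requires exactly $2p-2$ extra crossings. Only the representation has to be changed.

Choose $r,s$ with $rq-sp=1$. Let $\alpha_1,\dots,\alpha_p$ be the $p$-th roots of $2$, and let $\beta_1,\dots,\beta_p$ be distinct $q$-th roots of $2$. Since $\gcd(r,p)=\gcd(s,q)=1$, the numbers $\alpha_i^r$ are distinct, and so are the numbers $\beta_i^s$. The companion matrices of $\prod_i(t-\alpha_i^r)$ and $\prod_i(t-\beta_i^s)$ are therefore diagonalisable. So they can be written as $X^r$ and $Y^s$, where $X$ and $Y$ are diagonalisable with eigenvalues $\alpha_i$ and $\beta_i$ respectively. Then $X^p=Y^q=2I$, and $X^rY^{-s}-I$ has rank at most one. By (F1) and (F3), all the arguments above apply with $p$ in place of $n$ and $2q(p-1)+2$ in place of $2n^2$.
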